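# From the Tracy–Widom tail to the big jump: the upper tail of the largest eigenvalue of a Wigner matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Wigner matrices whose entries have tails $e^{-at^\alpha}$, $0<\alpha<2$, Augeri proved a large deviation principle for the largest eigenvalue. Its rate function jumps at the spectral edge. We determine the logarithmic upper tail at every distance $\gg(\log N/N)^{2/3}$ from the edge. The jump resolves into a transition at an explicit distance of order $N^{-(2-\alpha)/3}$, below which the tail is universal. We also prove a moderate deviation principle with the Tracy–Widom rate function. For sub-Gaussian entries it holds on every vanishing scale $\gg(\log N/N)^{2/3}$.

## 1. Introduction

Let $X$ be Hermitian, with independent centred entries on and above the diagonal, and suppose that
$$\mathbb E|X_{ij}|^2=1,\qquad \mathbb EX_{ij}^2=\rho\qquad(i<j)\tag{1}$$
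for a fixed $\rho\in[-1,1]$. That $\rho$ is real means that real and imaginary parts are uncorrelated. Put $\beta=1$ if $\rho=1$ (the real symmetric case), and $\beta=2$ otherwise.

Let $X^{[k]}$ be the top left $k\times k$ block of $X$, and let $H=X^{[N]}/\sqrt N$. Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$. Let $\sigma$ be the semicircle law on $[-2,2]$, and for $x\ge2$ put
$$G(x)=\int\frac{d\sigma(y)}{x-y}=\frac{x-\sqrt{x^2-4}}2,\qquad I(x)=\frac12\int_2^x\sqrt{y^2-4}\,dy .$$
We write $a_N\ll b_N$ for $a_N/b_N\to0$.

### Previous results

**Fixed deviations.** Augeri [1] treats i.i.d. entries with
$$-\log\mathbb P(|X_{12}|>t)\sim at^\alpha,\qquad -\log\mathbb P(|X_{11}|>t)\sim bt^\alpha,\qquad 0<\alpha<2.$$
She assumes that real and imaginary parts are independent, and that modulus and argument are independent when the modulus is large. She proves a large deviation principle (LDP) for $\lambda_1(H)$ at speed $N^{\alpha/2}$. The rate is $+\infty$ below $2$, zero at $2$, and $c_*G(x)^{-\alpha}$ above $2$, for a constant $c_*>0$. She notes that the behaviour immediately to the right of the discontinuity remains to be understood.

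For sub-Gaussian entries, large deviations at speed $N$ were obtained by Guionnet and Husson [11], Augeri, Guionnet and Husson [2], and Cook, Ducatez and Guionnet [8].

**Deviations $2+\delta$ with $\delta\to0$.** For Gaussian ensembles the tail is $\exp(-(\frac{2\beta}3+o(1))N\delta^{3/2})$. The order is due to Ledoux and Rider [14], and the constant in the whole range to Baslingker, Basu, Bhattacharjee and Krishnapur [6]; see also [5].

For symmetrically distributed sub-Gaussian entries, Feldheim and Sodin [10] proved the upper bound $Ce^{-N\delta^{3/2}/C}$. For general Wigner matrices, the sharp constant is due to Erdős and Xu [9] (see also [4]), in the window $N\delta^{3/2}=O(\log N)$. I know of no sharp result for general entries between this window and fixed deviations.

### New results

**Assumption (T).** The off-diagonal entries $(X_{ij})_{i<j}$ are i.i.d., and so are the diagonal entries. For some $\alpha\in(0,2)$ and $a_0>0$ we have $\mathbb Ee^{a_0|X_{ij}|^\alpha}<\infty$. For every $k\ge2$, the limit
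$$c_k=-\lim_{t\to\infty}t^{-\alpha}\log\mathbb P(\lambda_1(X^{[k]})>t)$$
exists and is finite. We put $c_*=\inf_kc_k$.

For Hermitian $B$ we have $\|B\|^\alpha\le2\sum_{i\le j}|B_{ij}|^\alpha$, so $c_*\ge a_0/2$.

**Theorem 1.** Assume (1) and (T). For every sequence $x_N>2$ with $N(x_N-2)^{3/2}\gg\log N$,
$$-\log\mathbb P(\lambda_1(H)>x_N)\sim\min\big\{\beta NI(x_N),\ c_*N^{\alpha/2}G(x_N)^{-\alpha}\big\}.$$

Since $I(2+\delta)\sim\frac23\delta^{3/2}$, the two terms cross at
$$x_N-2\sim\Big(\frac{3c_*}{2\beta}\Big)^{2/3}N^{-(2-\alpha)/3}.$$
This is a matrix analogue of Nagaev's transition for sums of independent variables [15].

The case of constant $x_N$ gives Augeri's theorem under weaker hypotheses. Her assumptions give an LDP at speed $t^\alpha$ for each $X_{ij}/t$, with rate $a|z|^\alpha$ or $b|z|^\alpha$ on the cone of allowed arguments. The contraction principle then gives (T), with her constant $c_*$. Centring the diagonal only shifts the spectrum by $O(N^{-1/2})$. Finally, $G^{-\alpha}$ is strictly increasing, and (6) below gives $\mathbb P(\lambda_1(H)<2-\varepsilon)\le e^{-cN}$. So Theorem 1 implies her LDP.

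The second theorem needs neither identical distributions nor regular tails.

**Theorem 2.** Assume (1) and $\sup_{i,j}\mathbb Ee^{a_0|X_{ij}|^\alpha}<\infty$ for some $a_0>0$ and $\alpha\in(0,2]$. If
$$\log N\ll N\delta_N^{3/2}\ll N^{\alpha/2},$$
then $(\lambda_1(H)-2)/\delta_N$ satisfies an LDP at speed $N\delta_N^{3/2}$. The good rate function is $\frac{2\beta}3y^{3/2}$ for $y\ge0$ and $+\infty$ for $y<0$.

For $\alpha=2$, the upper restriction is just $\delta_N\to0$. For $\alpha<2$, it is optimal by Theorem 1. The lower restriction is exactly where the window of [9] ends; we do not treat that window.

### Method and credit

Tilting by spherical integrals comes from [11], and restricting them to part of the sphere comes from [2, 8]. Lemma 5 is a quantitative, restricted form of the asymptotics of Guionnet and Maïda [13].

Near the edge, this method needs $\log\det(z-H)$ with error $o(N\delta^{3/2})$, outside an event much rarer than the deviation being studied. That estimate is the main new ingredient. Its upper half follows from moments of the characteristic polynomial, which we bound by Grassmann integration, a technique applied to Wigner matrices by Shcherbina [16]. Its lower half uses spherical integrals of arbitrarily large fixed rank, treated one vector at a time (compare [12]). The removal of large entries follows [7, 1].

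## 2. The main estimate

In Sections 2–5, $A=Y/\sqrt N$ is an $N\times N$ Hermitian matrix. The $Y_{ij}$, $i\le j$, are independent, centred and satisfy (1). Their laws may depend on $i,j,N$. For some $L=L_N\ge1$ we assume
$$\sup_{i,j,N}\mathbb E|Y_{ij}|^k<\infty\ \text{ for every }k,\qquad \mathbb Ee^{|Y_{ij}|^2/L^2}\le2.\tag{2}$$

A positive sequence $s=s_N$ is *admissible* if
$$M:=Ns^3\gg\log N\qquad\text{and}\qquad L^ks\to0\ \text{ for every }k\ge0 .$$
Then $N^{-1/3}\le s\to0$ and $L=N^{o(1)}$. A sequence of events is *negligible* if $M^{-1}\log\mathbb P\to-\infty$.

Let $S=S_N\subset\{1,\dots,N\}$ be deterministic with $|S|=o(M)$, and let $\Pi_S$ be the coordinate projection.

**Proposition 3.** Let $s$ be admissible. Fix $y,\eta>0$ and $\kappa\in[0,1)$.

(i) $\mathbb P(\lambda_1(A+\kappa\Pi_S)\ge2+ys^2)\le\exp(-(\frac{2\beta}3y^{3/2}-o(1))M)$.

(ii) The event $\{\lambda_1(A)\le2-ys^2\}$ is negligible.

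(iii) $\mathbb P(|\lambda_1(A)-2-ys^2|<\eta s^2)\ge\exp(-(\frac{2\beta}3y^{3/2}+o(1))M)$.

Estimates are for large $N$, and constants $c,C>0$ may depend on fixed parameters. All statements also apply along subsequences. Since (i) holds for every sequence $S_N$, it is uniform over sets of size at most any given $o(M)$ bound.

### Notation

Put $\tau=s^{1/10}$ and $\mu=s^{1/30}$. Let $\mathbb F=\mathbb R$ if $\beta=1$, and $\mathbb F=\mathbb C$ if $\beta=2$. Define
$$\phi(z)=\int\log|z-y|\,d\sigma(y),\qquad \Psi(\theta,z)=\theta z-\phi(z)-1-\log\theta-\theta^2/2 .$$
The function $\phi$ is Lipschitz on $\mathbb C$ and equals $x^2/4-1/2$ on $[-2,2]$. For $0<\theta\le1$ we have $G(\theta+1/\theta)=\theta$ and $\phi(\theta+1/\theta)=\theta^2/2-\log\theta$. Convexity in $z$ gives
$$\Psi(\theta,z)\ge0\qquad(0<\theta\le1,\ z\ge2).\tag{3}$$
Since $G(2+h)=1-\sqrt h+O(h)$, we have, uniformly for bounded $t\in\mathbb R$ and $y\ge0$,
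$$\phi(2+ys^2)=\tfrac12+ys^2-\tfrac23y^{3/2}s^3+O(s^4),\tag{4}$$
$$\Psi(1+ts,\,2+ys^2)=\big(ty+\tfrac23y^{3/2}-\tfrac13t^3\big)s^3+O(s^4).\tag{5}$$

Let $B$ be self-adjoint on a subspace of $\mathbb F^N$. Put $\nu_B=N^{-1}\sum_j\delta_{\lambda_j(B)}$ and
$$\phi_B(z)=N^{-1}\log|\det(z-B)|,\qquad d(B)=\sup_x|\nu_B(-\infty,x]-\sigma(-\infty,x]| .$$
We will use the standard bound
$$\mathbb P(d(A)>\varepsilon)\le CNe^{-cN\varepsilon^2}\qquad(\varepsilon\ge N^{-1/5}),\tag{6}$$
which needs only bounded moments. Indeed, $\mathbb E\nu_A$ is within $O(N^{-1/4})$ of $\sigma$ in Kolmogorov distance [3, Theorem 8.2]. The diagonal is irrelevant here, since its norm is at most $N^{-1/4}$ with probability $1-O(1/N)$. Changing one row and column changes the distribution function by at most $2/N$. The bounded differences inequality and a union bound over a grid give (6).

In particular, $\{d(A)>\tau^2/2\}$ is negligible.

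## 3. An upper bound for the characteristic polynomial

**Lemma 4.** Let $\Delta=N\sup_{z\in\mathbb C}(\phi_A(z)-\phi(z))$. For every even $n$, $\mathbb Ee^{n\Delta}\le N^{C_n}$. Hence $\{\Delta>\varepsilon M\}$ is negligible for every $\varepsilon>0$.

*Proof.* We first prove
$$\mathbb E\det(x-A)^n\le N^{C}e^{nN(x^2/4-1/2)}\qquad(|x|\le2).\tag{7}$$

*Step 1: averaging.* Take anticommuting generators $\psi_{ia},\bar\psi_{ia}$, with *site* $i\le N$ and $a\le n$. Let $\int$ extract the coefficient of $\prod_{i,a}\bar\psi_{ia}\psi_{ia}$. The elements $e_{ij}=\sum_a\bar\psi_{ia}\psi_{ja}$ commute, and
$$\det(x-A)^n=\int\exp\Big(x\sum_ie_{ii}-\sum_{i,j}A_{ij}e_{ij}\Big).$$
By independence and (1),
$$\mathbb E\exp\Big(-\sum_{i,j}A_{ij}e_{ij}\Big)=\exp\Big(\frac1{2N}\sum_{i,j}(e_{ij}e_{ji}+\rho e_{ij}^2)\Big)\prod_{i\le j}(1+R_{ij}).$$
Here $R_{ii}$ is an even polynomial at site $i$, with coefficients $O(1/N)$. For $i<j$, $R_{ij}$ is a sum of boundedly many monomials. Each has the same degree $k\ge3$ at both sites, and coefficient $O(N^{-k/2})$.

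*Step 2: decoupling the sites.* Put
$$T_{ab}=\sum_i\bar\psi_{ia}\psi_{ib},\qquad U_{ab}=\sum_i\psi_{ia}\psi_{ib},\qquad \bar U_{ab}=\sum_i\bar\psi_{ia}\bar\psi_{ib}.$$
Then $\sum e_{ij}e_{ji}=-\sum T_{ab}T_{ba}$ and $\sum e_{ij}^2=-2\sum_{a<b}\bar U_{ab}U_{ab}$.

Let $Q$ be an $n\times n$ Hermitian matrix and $(\zeta_{ab})_{a<b}$ complex numbers, with joint density proportional to $\exp(-\frac N2\operatorname{tr}Q^2-N\sum|\zeta_{ab}|^2)$. With $\gamma^2=-\rho$, the exponential on the right in Step 1 equals
$$\mathbb E_{Q,\zeta}\exp\Big(\mathrm i\sum_{a,b}Q_{ab}T_{ab}+\gamma\sum_{a<b}(\zeta_{ab}\bar U_{ab}+\bar\zeta_{ab}U_{ab})\Big).$$
The integrand is a polynomial in $Q$, so we may shift each diagonal entry of $Q$ by $\mathrm ix/2$. Put
$$b=nx^2/4+\operatorname{tr}Q^2+2\sum|\zeta_{ab}|^2 .$$
After the shift, the normalised Gaussian density has modulus at most
$$N^Ce^{-Nb/2+nNx^2/4}.\tag{8}$$
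The exponential, including the term $x\sum e_{ii}$, becomes $\prod_ie^{q_i}$. Here $q_i$ is a quadratic form in the $2n$ generators at site $i$. Its coefficients are the entries of $x/2+\mathrm iQ$ and the numbers $\gamma\zeta_{ab}$, $\gamma\bar\zeta_{ab}$. Their squared moduli sum to at most $b$.

The one-site integral of $e^{q_i}$ times a monomial is zero or, up to sign, a principal Pfaffian of the antisymmetric coefficient matrix. This Pfaffian has size $2m\le2n$, and $m=n$ for the monomial $1$. Its modulus is a product of $m$ singular values whose squares sum to at most $b$. As $u\le e^{(u^2-1)/2}$, the modulus is at most $e^{(b-m)/2}$.

Put $\Lambda=e^{(b-n)/2}$. The one-site integral of $e^{q_i}(1+R_{ii})$ therefore has modulus at most $(1+C/N)\Lambda$. With any monomial inserted, including $1$, it has modulus at most
$$C(1+b)^{n/2}\le C\Lambda e^{-b/4}.\tag{9}$$

*Step 3: summing the corrections.* Expand $\prod_{i<j}(1+R_{ij})$. A term consists of a graph without isolated vertices, on some set of $v$ sites, with one monomial for each edge. Let $g_i$ be the graph degree of vertex $i$, and $d_i$ the total Grassmann degree there.

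The term vanishes unless every $d_i$ is even and $3g_i\le d_i\le2n$. Its coefficient is at most $C^v\prod_iN^{-d_i/4}$. Use (9) at the vertices of the graph and at site $1$, and the bound $(1+C/N)\Lambda$ elsewhere. The product of the one-site integrals is at most $C^{v+1}\Lambda^Ne^{-b/4}$.

Given the vertex set, there are at most $n^v$ degree sequences. By pairing half-edges, each degree sequence has at most $\prod_i(nv)^{g_i/2}$ graphs. Each graph has at most $C^v$ choices of monomials. Moreover,
$$v^{g_i/2}N^{-d_i/4}\le\sqrt v/N .$$
For $g_i=1$ this holds because $d_i\ge4$ by parity. For $g_i\ge2$, the left side is at most $(v^{1/2}N^{-3/4})^{g_i}\le vN^{-3/2}$.

The whole Grassmann integral thus has modulus at most
$$C\Lambda^Ne^{-b/4}\Big(1+\sum_{v\ge1}\binom Nv\Big(\frac{C\sqrt v}N\Big)^v\Big)\le C'\Lambda^Ne^{-b/4}.$$
Multiplying by (8) and integrating over $Q,\zeta$ proves (7).

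*Step 4: the supremum.* The function $\phi_A-\phi$ is subharmonic off $[-2,2]$, including at infinity. So its maximum is attained on $[-2,2]$.

The entire function $f(z)=\det(z-A)e^{-N(z^2/4-1/2)}$ therefore has maximum modulus $e^\Delta$ on $[-2,2]$. Since $\phi$ is Lipschitz, $|f|\le Ce^\Delta$ within distance $1/N$ of this interval. Cauchy's estimate gives $|f'|\le CNe^\Delta$ on the interval. Hence $|f|\ge e^\Delta/2$ on a subinterval of length $c/N$, and
$$e^{n\Delta}\le CN\int_{-2}^2f(x)^n\,dx.$$
Now apply (7). The last assertion follows from Markov's inequality, since $n$ is arbitrary and $M\gg\log N$. ∎

## 4. Spherical integrals near the critical point

Let $B$ be self-adjoint on a subspace $E\subset\mathbb F^N$, and let $u$ be uniform on the unit sphere of $E$. For $\theta>0$ and a set $\mathcal A$ of unit vectors, put
$$Z_\theta(B;\mathcal A)=\mathbb E_u\big[\mathbf 1_{\mathcal A}(u)\,e^{\frac{\beta N\theta}2\langle u,Bu\rangle}\big],$$
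$$J_B(\theta)=\min_{z>\lambda_1(B)}\big(\theta z-\phi_B(z)\big)-1-\log\theta .$$
The minimiser $z_*$ is determined by $\phi_B'(z_*)=\theta$. We use the set of unit vectors
$$\mathcal G=\Big\{u:\ \sum_i|u_i|^2\,\mathbf 1\{i\in S\ \text{ or }\ N|u_i|^2>N^{1/20}\}\le\mu\Big\}.$$

**Lemma 5.** (a) If $E=\mathbb F^N$, then $Z_\theta(B;\mathcal A)\le e^{\beta NJ_B(\theta)/2}$.

(b) Fix $p$. Suppose that $E$ has codimension $k\le p$, and that
$$d(B)\le\tau^2,\qquad\lambda_1(B)\le2+\tau,\qquad|\theta-1|\le\sqrt\tau.$$
Then $z_*\in[2-\tau,2+4\tau]$ and $Z_\theta(B;\mathcal G)\ge N^{-C}e^{\beta NJ_B(\theta)/2}$.

*Proof.* Let $\xi$ be a standard Gaussian vector in $E$, and put $g=(N\theta)^{-1/2}(z_*-B)^{-1/2}\xi$. Then $\mathbb E|g|^2=1$. The direction $u=g/|g|$ has density
$$\det(z_*-B)^{\beta/2}\langle u,(z_*-B)u\rangle^{-\beta(N-k)/2}$$
with respect to the uniform law. With $w=\theta\langle u,(z_*-B)u\rangle=|\xi|^2/(N|g|^2)$, this gives
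$$Z_\theta(B;\mathcal A)=e^{\beta NJ_B(\theta)/2}\,\mathbb E\big[\mathbf 1_{\mathcal A}(g/|g|)\,(we^{1-w})^{\beta N/2}(\theta/w)^{\beta k/2}\big].\tag{10}$$
Since $we^{1-w}\le1$, (a) follows.

For (b), note that $\sigma[2-\tau,2]\gg\tau^2$, so $z_*>\lambda_1(B)\ge2-\tau$. Integration by parts gives
$$\phi_B'(2+4\tau)=G(2+4\tau)+O(\tau)=1-2\sqrt\tau+O(\tau)<\theta.$$
Hence $z_*\le2+4\tau$.

Let $f=|g|^2-1$. We claim that
$$\mathbb P(|f|\le N^{-1/2})\ge cN^{-2}.\tag{11}$$
The centred quadratic form $f$ satisfies $\mathbb Ef^4\le C(\mathbb Ef^2)^2$. So it takes each sign with probability at least a constant $c_0>0$. We may assume that the probability in (11) is below $c_0/2$. The truncation of $f$ to $[-N^{-1/2},N^{-1/2}]$ then has variance at least $c/N$. By the Gaussian Poincaré inequality and $|\nabla_\xi f|\le C|g|$, this variance is at most $C\,\mathbb P(|f|\le N^{-1/2})^{1/2}$. This proves (11).

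Write $g=g'+g''$, where $g'$ is the spectral projection of $g$ onto eigenvalues at most $2-2\tau$. The covariance of $g'$ has norm at most $2/(N\tau)$, and
$$\mathbb E|g'|^2\ge\frac1\theta\int_{y\le2-2\tau}\frac{d\nu_B(y)}{2+4\tau-y}\ge1-C\sqrt\tau .$$
By Gaussian concentration, the following hold with probability at least $1-N^{-3}$:
$$|g'|^2\ge1-C\sqrt\tau,\qquad N\|g'\|_\infty^2\le C\tau^{-1}\log N\ll N^{1/20},$$
$$|\Pi_Sg'|^2\le Cs^3/\tau,\qquad \big||\xi|^2/N-1\big|\le C\sqrt{\log N/N}.$$

Intersect this event with the one in (11). There $|g''|^2=|g|^2-|g'|^2\le C\sqrt\tau$. Every coordinate with $N|u_i|^2>N^{1/20}$ has $|g_i|\le2|g_i''|$. The sum defining $\mathcal G$ is therefore $O(\sqrt\tau)\ll\mu$, so $u\in\mathcal G$. Also $|w-1|\le C\sqrt{\log N/N}$, so $(we^{1-w})^N\ge N^{-C}$. Now (10) gives (b). ∎

We next average over $A$. Put $\rho'=0$ if $\beta=1$ and $\rho'=\rho$ if $\beta=2$, so that $\rho'<1$. For a self-adjoint matrix $P$ over $\mathbb F$, define $\mathcal R(P)$ by
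$$\log\mathbb E_A\,e^{\frac{\beta N\theta}2\operatorname{tr}AP}=\frac{\beta N\theta^2}4\big(\operatorname{tr}P^2+\rho'\operatorname{tr}PP^{\mathsf T}\big)+\mathcal R(P).\tag{12}$$
Let $t_{ij}=\beta\theta\sqrt NP_{ij}$. Then $\mathcal R=\sum_{i\le j}\mathcal R_{ij}(t_{ij})$, where for $i<j$
$$\mathcal R_{ij}(t)=\log\mathbb Ee^{\operatorname{Re}(\bar tY_{ij})}-\tfrac14(|t|^2+\rho\operatorname{Re}t^2).$$
Taylor's formula and (2) give
$$\mathcal R_{ij}(t)=q_{ij}(t)+O(|t|^4)\quad\text{for }|t|\le1/L,\tag{13}$$
where $q_{ij}$ is a real cubic form with bounded coefficients. The logarithmic Laplace transform lies between $0$ and $CL^2|t|^2$, so
$$|\mathcal R_{ij}(t)|\le CL^3\min(|t|^2,|t|^3)\quad\text{for all }t.\tag{14}$$
The diagonal terms $\mathcal R_{ii}(t)$ are $O(|t|^2)$ for $|t|\le1/L$, and $O(L^2|t|^2)$ always.

**Lemma 6.** Fix $p\ge1$. Let $V=(v_1,\dots,v_p)$ be a uniform orthonormal frame in $\mathbb F^N$, independent of $A$. Let $\chi$ be the indicator that all $v_a$ lie in $\mathcal G$. Uniformly in $|\theta-1|\le\sqrt\tau$:

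(a) $\mathbb E[\chi\, e^{K|\mathcal R(VV^*)|}]\le e^{o(M)}$ for every fixed $K$.

(b) $\mathbb E[\chi\, e^{\frac{\beta N\theta}2\operatorname{tr}AVV^*}]\le e^{p\beta N\theta^2/4+o(M)}$.

(c) $\mathbb EZ_\theta(A+\kappa\Pi_S;\mathcal G)\le e^{\beta N\theta^2/4+o(M)}$ for every fixed $\kappa\in[0,1)$.

*Proof.* (a) Put $P=VV^*$ and $\omega_i=\sqrt{NP_{ii}}$. Then $\sum\omega_i^2=pN$ and $|t_{ij}|\le C\omega_i\omega_j/\sqrt N$. Call $i$ *heavy* if $\omega_i^2>pN^{1/20}$, and *light* otherwise. When $\chi=1$, we have $\sum_{i\text{ heavy}}\omega_i^2\le p^2\mu N$.

With $R=\mu^{-1/4}\le N^{1/360}$, put
$$U=\sum_i\omega_i^2\mathbf 1_{\omega_i>R},\qquad W=\frac1N\sum_i\min(\omega_i^4,\,p^2N^{1/10}),\qquad T=\sum_{i<j\text{ light}}q_{ij}(t_{ij}).$$
For light $i,j$ we have $|t_{ij}|\le CN^{-9/20}\le1/L$. By (13), these pairs, including the diagonal ones, contribute $T+O(W+W^2)$ to $\mathcal R$.

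For heavy $i$, use the quadratic bound in (14) if $\omega_j>R$, and the cubic bound otherwise. When $\chi=1$, these pairs contribute at most
$$CL^3\sum_{i\text{ heavy}}\Big(\frac{\omega_i^2U}N+\frac{\omega_i^3R}{\sqrt N}\Big)\le CL^3(\mu+R\sqrt\mu)\,U=o(1)\,U$$
in absolute value. Thus $|\mathcal R|\le|T|+C(1+W^2)+o(1)U$ when $\chi=1$. By Hölder's inequality, it suffices to treat these three terms separately.

The law of $V$ is invariant under independent sign changes of its rows. In these signs, $T$ is a Rademacher chaos of order two, with variance at most $CN^2N^{-27/10}\to0$. Hypercontractivity gives $\mathbb Ee^{K|T|}=O(1)$ for every $K$.

For $U$ and $W$, write $V=\Gamma(\Gamma^*\Gamma)^{-1/2}$, where $\Gamma$ is a standard Gaussian $N\times p$ matrix with rows $\Gamma_i$. The event $\Gamma^*\Gamma\ge N/2$ is independent of $V$ and has probability at least $1/2$. On it, $\omega_i^2\le2|\Gamma_i|^2$. Both $U$ and $W$ are increasing in the $\omega_i$. At the cost of a factor $2$, we may therefore replace $\omega_i^2$ by the independent variables $2|\Gamma_i|^2$.

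For a small constant $c>0$, this gives
$$\mathbb Ee^{cU}\le2\exp(CNe^{-cR^2})=e^{o(M)},$$
because $R^2=s^{-1/60}$. After the same replacement, Hoeffding's inequality gives $\mathbb P(W>C)\le e^{-cN^{4/5}}$, while always $W^2\le CN^{1/5}$. So $\mathbb Ee^{KW^2}=O(1)$. This proves (a).

(b) For $\beta=1$, this follows at once from (12) and (a). For $\beta=2$, we have $\operatorname{tr}PP^{\mathsf T}=\|\Sigma\|_{HS}^2$ with $\Sigma=V^{\mathsf T}V$.

The matrix $\Sigma$ has density proportional to $\det(1-\Sigma\Sigma^*)^{(N-2p-1)/2}$ on symmetric contractions. To see this, take the real Wishart density for the $2p$ columns of $(\operatorname{Re}\Gamma,\operatorname{Im}\Gamma)$, express it in the linear coordinates $(\Gamma^*\Gamma,\Gamma^{\mathsf T}\Gamma)$, and condition on $\Gamma^*\Gamma=1$. The normalising factor is at most $N^C$, and $\det(1-\Sigma\Sigma^*)\le e^{-\|\Sigma\|_{HS}^2}$. Hence
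$$\mathbb E\exp\big(\tfrac N2\|V^{\mathsf T}V\|_{HS}^2\big)\le N^C.\tag{15}$$
Since $\theta^2\rho'\to\rho'<1$, Hölder's inequality, (15) and (a) give (b).

(c) Take $p=1$, $u=v_1$ and $m=|\Pi_Su|^2$. Compared with (b), there is an extra factor $e^{\beta N\theta\kappa m/2}$. The variable $m$ has law $\mathrm{Beta}(\beta|S|/2,\beta(N-|S|)/2)$. Comparing its moments with Gamma moments gives, for fixed $\kappa'\in[0,1)$,
$$\mathbb Ee^{\kappa'\beta Nm/2}\le(1-\kappa')^{-\beta|S|/2}=e^{o(M)}.$$

If $\beta=2$, let $\hat u$ be the normalised restriction of $u$ to $S^c$. It is uniform and independent of $m$. On $\mathcal G$ we have $m\le\mu$, so
$$|u^{\mathsf T}u|^2\le(m+|\hat u^{\mathsf T}\hat u|)^2\le(1+\varepsilon)|\hat u^{\mathsf T}\hat u|^2+C_\varepsilon\mu m .$$
Take $\varepsilon$ small, and apply Hölder's inequality with exponent $1+\varepsilon$ on the factors other than $e^{\mathcal R}$. The Beta bound, (15) in dimension $N-|S|$, and (a) give (c). ∎

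## 5. Proof of Proposition 3

### Proof of (i)

Put $x=2+ys^2$ and $\theta=1+s\sqrt y$. Discarding negligible events, assume $d(A)\le\tau^2/2$ and $\Delta\le\varepsilon M$.

Suppose that $\lambda_1(A+\kappa\Pi_S)\ge x$. Let $B$ be obtained from $A+\kappa\Pi_S$ by lowering to $x$ all eigenvalues above $x$. Then $B\le A+\kappa\Pi_S$, $\lambda_1(B)=x$ and $d(B)\le\tau^2$.

Write $z_*=x+h$ with $h>0$. Since $\lambda_j(B)\ge\min(\lambda_j(A),x)$, we have
$$z_*-\lambda_j(B)\le|z_*+\mathrm ih-\lambda_j(A)|.$$
Also $|1+(1+\mathrm i)v|\le e^v$ for $v\ge0$. Therefore
$$\phi_B(z_*)\le\phi(x+(1+\mathrm i)h)+\varepsilon s^3\le\phi(x)+hG(x)+\varepsilon s^3 .$$
As $G(x)\le1\le\theta$, it follows that $J_B(\theta)\ge\theta^2/2+\Psi(\theta,x)-\varepsilon s^3$. By Lemma 5(b) and (5),
$$Z_\theta(A+\kappa\Pi_S;\mathcal G)\ge\exp\Big(\frac{\beta N\theta^2}4+\frac{\beta M}2\big(\tfrac43y^{3/2}-\varepsilon-o(1)\big)\Big).$$
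Apply Markov's inequality and Lemma 6(c), and let $\varepsilon\to0$. ∎

In the rest of this section, $S=\emptyset$.

### A lower bound for the determinant

**Lemma 7.** Fix $y,\varepsilon>0$ and put $z=2+ys^2$. The following event is negligible:
$$\{\lambda_1(A)\le z-1/N,\quad\phi_A(z)<\phi(z)-\varepsilon s^3\}.$$

*Proof.* We may assume $\varepsilon\le y^{3/2}/2$. Work on the stated event, and assume also that $d(A)\le\tau^2/2$ and $\Delta\le\varepsilon M/4$.

Fix $p$, and write $\lambda_j=\lambda_j(A)$. Let $\tilde A$ be the restriction of $A$ to the span of the eigenvectors for $\lambda_{p+1},\dots,\lambda_N$. Then
$$\phi_{\tilde A}(z)\le\phi_A(z)+\frac{p\log N}N\le\phi(z)-\frac{\varepsilon s^3}2,\tag{16}$$
and, for every real $w$,
$$\phi_{\tilde A}(w)\le\phi_A(w+\mathrm i/N)+\frac{p\log N}N\le\phi(w)+\frac{\varepsilon s^3}2.\tag{17}$$

Let $\theta=\min(\phi_{\tilde A}'(z),1)$. Since
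$$\phi_{\tilde A}'(z)\ge\phi_{\tilde A}'(2+\tau/4)=1-\sqrt\tau/2+O(\tau),$$
we have $\theta\in[1-\sqrt\tau,1]$. We claim that $J_{\tilde A}(\theta)\ge\theta^2/2+\varepsilon s^3/2$.

- If $\theta=\phi_{\tilde A}'(z)$, the minimiser is $z$. The claim follows from (3) and (16).
- Otherwise $\theta=1$ and $z_*>z$. Then $\Psi(1,z_*)\ge\Psi(1,z)\ge\varepsilon s^3$ by (5). The claim follows from (17).

By Lemma 5(b), $J_{\tilde A}'(\theta)=z_*-1/\theta$ is bounded on $[1-\sqrt\tau,1]$. So we can round $\theta$ up to a multiple of $1/N$ and retain
$$J_{\tilde A}(\theta)\ge\theta^2/2+\varepsilon s^3/3 .$$

Now let $B$ be the compression of $A$ to any subspace of codimension $k<p$. Interlacing gives $\lambda_j\ge\lambda_j(B)\ge\lambda_{j+k}$, so Lemma 5(b) applies to $B$. At its minimiser $z_*$,
$$\phi_B(z_*)\le\frac1N\sum_{j>k}\log(z_*-\lambda_j)\le\phi_{\tilde A}(z_*),$$
because $\lambda_p\ge2-\tau$ and hence $z_*-\lambda_p<1$. Thus $J_B(\theta)\ge J_{\tilde A}(\theta)$.

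Given $v_1,\dots,v_{a-1}$, the vector $v_a$ is uniform on the sphere of their orthogonal complement. Integrate $v_p,\dots,v_1$ in turn, using Lemma 5(b) each time. This gives
$$\mathbb E_V\big[\chi\, e^{\frac{\beta N\theta}2\operatorname{tr}AVV^*}\big]\ge N^{-C}\exp\big(p\beta N\theta^2/4+p\beta\varepsilon M/6\big).$$
Apply Markov's inequality, Lemma 6(b), and a union bound over at most $N$ values of $\theta$. The probability is at most $e^{-p\beta\varepsilon M/6+o(M)}$. Since $p$ is arbitrary, the event is negligible. ∎

### Proof of (ii)

For $0<h\le1$, put
$$\mathsf D_hf=2f(2+2hs^2)-f(2+hs^2)-f(2+3hs^2).$$
By (4), $\mathsf D_h\phi=c_0h^{3/2}s^3+O(s^4)$, where $c_0=\frac23(1+3^{3/2}-2^{5/2})>0$.

If $\lambda_1(A)\le2-ys^2$, then $-\phi_A''$ varies by a factor of at most $K=(1+3/y)^2$ on $[2,2+3s^2]$. Hence $\mathsf D_h\phi_A\le Kh^2\,\mathsf D_1\phi_A$.

Fix $h$ with $Kh^2\le h^{3/2}/2$. Then $|\phi_A-\phi|>\varepsilon s^3$ at one of the six points involved, for some fixed $\varepsilon>0$. This event is negligible by Lemmas 4 and 7. ∎

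### Proof of (iii)

Put $t=\sqrt y$ and $\theta=1+ts$. Let $\mathcal G_0\subset\mathcal G$ consist of the unit vectors with $N\|u\|_\infty^2\le N^{1/20}$ and, if $\beta=2$, with $N|u^{\mathsf T}u|^2\le\log N$. Its uniform measure tends to $1$. Set
$$Z=e^{-\beta N\theta^2/4}Z_\theta(A;\mathcal G_0).$$

*Step 1: two moments.* By (12), Cauchy–Schwarz and Lemma 6(a),
$$\mathbb EZ\ge N^{-C}\,\mathbb E[\mathbf 1_{\mathcal G_0}e^{\mathcal R(uu^*)}]\ge\frac{N^{-C}\,\mathbb P(\mathcal G_0)^2}{\mathbb E[\mathbf 1_{\mathcal G}e^{-\mathcal R(uu^*)}]}\ge e^{-o(M)}.$$

For the second moment, apply (12) to $P=uu^*+vv^*$ with $u,v\in\mathcal G_0$. All $|t_{ij}|$ are $O(N^{-9/20})$, so $\mathcal R(P)=O(N^{2/3})$. Let $m$ be the squared norm of the projection of $v$ onto a plane containing $u$ and $\bar u$. Then
$$|u^*v|^2+\rho'|u^{\mathsf T}v|^2\le m+O(\sqrt{\log N/N}).$$
For uniform $v$, the variable $m$ has a Beta density bounded by $N^C\exp(-\frac{\beta N}2(m+m^2/2))$. Consequently, for some constant $C_0$,
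$$\mathbb EZ^2\le e^{O(N^{2/3})}\,\mathbb Ee^{\beta N\theta^2m/2}\le e^{O(N^{2/3}+Ns^2)}\le e^{C_0Ns}.\tag{18}$$

*Step 2: a pointwise bound.* Let $r$ be any admissible sequence, and fix $a,\varepsilon>0$. By Lemmas 5(a) and 7, outside an event negligible at speed $Nr^3$,
$$\lambda_1(A)\le2+ar^2-\frac1N\quad\Longrightarrow\quad\log Z\le\frac{\beta N}2\big(\Psi(\theta,2+ar^2)+\varepsilon r^3\big).\tag{19}$$

*Step 3: large values of $Z$.* We claim that there is a constant $K$ such that, for large $N$,
$$\mathbb P(Z>e^\ell)\le e^{-5\ell/4}\qquad\text{for all }\ell\in[KM,\,3C_0Ns].\tag{20}$$
If not, (20) fails along a subsequence for some $\ell=\ell_N$ with $M\ll\ell\le3C_0Ns$. Then $r=(\ell/N)^{1/3}$ satisfies $s\ll r\le Cs^{1/3}$. So $r$ is admissible and $\theta=1+o(r)$.

Choose $a$ with $\frac\beta3a^{3/2}=\frac34$. By (5), the right side of (19) is below $\ell$ when $\varepsilon$ is small. Part (i) at scale $r$ now gives $\mathbb P(Z>e^\ell)\le e^{-(3/2-o(1))\ell}$. This contradiction proves (20).

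Sum (20) over unit intervals of $\ell$, and use (18) for $Z>e^{3C_0Ns}$. We obtain $\mathbb E[Z;\,Z>e^{KM}]\le e^{-cM}$. Hence
$$\mathbb E[Z;\,Z\le e^{KM}]\ge e^{-o(M)}.\tag{21}$$

*Step 4: locating the eigenvalue.* Let $\hat\lambda=(\lambda_1(A)-2)/s^2$. Negligible events contribute at most $e^{-M}$ to (21). By (i), so does $\{\hat\lambda>K'\}$, for a large constant $K'$.

For $0\le a\le K'$ and small fixed $h>0$, apply (19) with $r=s$ and with $a+2h$ in place of $a$. Outside a negligible event,
$$\hat\lambda\le a+h\quad\Longrightarrow\quad\log Z\le\frac{\beta M}2\big(ta+\tfrac23a^{3/2}-\tfrac13t^3+O(h)\big).\tag{22}$$
By (i), the event $\{a\le\max(\hat\lambda,0)\le a+h\}$ therefore contributes to (21) at most
$$e^{-M}+\exp\Big(\frac{\beta M}2\big(ta-\tfrac23a^{3/2}-\tfrac13t^3+O(h)\big)\Big).$$
The function $ta-\frac23a^{3/2}-\frac13t^3$ is strictly negative except at $a=t^2=y$. For $\eta<y$, a finite covering with small $h$ shows that $\{|\hat\lambda-y|\ge\eta\}$ contributes at most $e^{-cM}$.

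So $\{|\hat\lambda-y|<\eta\}$ contributes at least $e^{-o(M)}$. By (22) with $a=y$ and $h=\eta$,
$$\liminf_{N\to\infty}M^{-1}\log\mathbb P(|\hat\lambda-y|<\eta)\ge-\tfrac{2\beta}3y^{3/2}-O(\eta).$$
The probability is increasing in $\eta$, so the term $O(\eta)$ can be dropped. ∎

## 6. Proofs of the theorems

If $\alpha=2$, take $A=H$, $L$ constant and $s=\sqrt{\delta_N}$. Proposition 3 then gives Theorem 2; the lower bound at $y=0$ follows from (i) and (ii). From now on, $\alpha<2$.

### Removing the large entries

Put $L=2(\log N)^{3/\alpha}$, and call $X_{ij}$ *large* if $|X_{ij}|>L/2$. Let $D$ be obtained from $H$ by keeping only the large entries. Let $S$ be the set of nonzero rows of $D$, and let $n_*$ be the number of large entries with $i\le j\le N$.

Replace each large entry by an independent sample from its law conditioned on not being large. The resulting matrix $\hat X$ has independent entries and is independent of $D$. The first two moments of its entries differ from the original ones by $O(e^{-c\log^3N})$.

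A real-affine correction of each entry, moving it by at most $N^{-10}$, restores centring and (1). This is possible because an off-diagonal entry is real, purely imaginary, or has a fixed nondegenerate covariance. We obtain a matrix $A$ satisfying (2) and independent of $D$. With $F=(X^{[N]}-\hat X)/\sqrt N$, which is supported on $S\times S$,
$$\|H-A-F\|\le N^{-9},\qquad\|F-D\|\le L\sqrt{2n_*/N}.\tag{23}$$

For integers $k\ge1$, we have $\mathbb P(n_*\ge k)\le(CN^2e^{-a_0\log^3N})^k\le e^{-k\log^2N}$. Thus $\mathbb P(D=0)\to1$. Also, for $M=O(N^{\alpha/2})$, outside an event of probability $e^{-M\log N}$ determined by $D$,
$$|S|\le2M/\log N,\qquad\|F-D\|=o(1).\tag{24}$$
Finally,
$$\mathbb E\exp\Big(\frac{a_0}2N^{\alpha/2}\sum_{i\le j}|D_{ij}|^\alpha\Big)\le\big(1+Ce^{-\frac{a_0}2\log^3N}\big)^{N^2}\le2.\tag{25}$$

Suppose that $\log N\ll M=Ns^3=O(N^{\alpha/2})$. Then $s$ is admissible. Fix $\kappa\in(0,1)$. If (24) holds and $\lambda_1(D)\le\kappa$, then
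$$H\le A+\tfrac{1+\kappa}2\Pi_S+N^{-9}.$$
Conditioning on $D$ and applying Proposition 3(i), we get for fixed $y>0$
$$\mathbb P(\lambda_1(H)\ge2+ys^2)\le\mathbb P(\lambda_1(D)>\kappa)+e^{-(\frac{2\beta}3y^{3/2}-o(1))M}.\tag{26}$$
By restricting to $\{D=0\}$, Proposition 3(iii) also holds for $H$ in this range.

### Proof of Theorem 2

Take $s=\sqrt{\delta_N}$. Since $M\ll N^{\alpha/2}$, (25) shows that $\{\lambda_1(D)>1/2\}$ is negligible. So (26) gives the upper bound for the right tail. The local lower bounds were just noted.

For the left tail, condition on $D$ and assume (24). By interlacing, $\lambda_1(H)\ge\lambda_1(A')-N^{-9}$, where $A'$ is the principal block of $A$ indexed by $S^c$. This block is $\sqrt{1-|S|/N}=1-o(s^2)$ times a matrix satisfying (1) and (2) in dimension $N-|S|$. By Proposition 3(ii), $\{\lambda_1(H)\le2-ys^2\}$ is negligible. These three estimates give the LDP. ∎

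### Two lemmas on the large entries

Assume (T) from now on.

**Lemma 8.** For every sequence $t=t_N\ge1/2$,
$$-\log\mathbb P(\lambda_1(D)>t)\sim c_*N^{\alpha/2}t^\alpha.$$

*Proof.* Corresponding principal $k\times k$ blocks of $H$ and $D$ differ in norm by at most $kL/\sqrt N$. Interlacing and the definition of $c_k$ therefore give the lower bound on the probability.

For the upper bound, put $K=2c_*/a_0$. By (25), we have $\sum_{i\le j}|D_{ij}|^\alpha\le Kt^\alpha$ outside an event of probability $2e^{-c_*N^{\alpha/2}t^\alpha}$.

Fix a small $\varepsilon>0$. The entries of $D$ exceeding $\varepsilon t$ in modulus then lie in a principal block of size $k=\lceil2K\varepsilon^{-\alpha}\rceil$. The entries outside this block have Hilbert–Schmidt norm at most $\sqrt{2K}\,\varepsilon^{1-\alpha/2}t$.

So if $\lambda_1(D)>t$, some principal $k\times k$ block of $H$ has largest eigenvalue above $(1-\sqrt{2K}\,\varepsilon^{1-\alpha/2}-o(1))t$. There are at most $N^k$ blocks, each distributed as $X^{[k]}/\sqrt N$. Use $c_k\ge c_*$, and let $\varepsilon\to0$. ∎

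We will use Talagrand's inequality [17] in the following form. Let a Hermitian matrix have independent entries bounded by $L/\sqrt N$. A convex function of it that is $1$-Lipschitz in Hilbert–Schmidt norm deviates from its median by more than $v$ with probability at most $4e^{-cNv^2/L^2}$.

**Lemma 9.** Fix $x>2$ and $\varepsilon>0$, and let $S$ be deterministic with $|S|\le N^{\alpha/2}$. Decompose $A$ according to $S$ and $S^c$:
$$A=\begin{pmatrix}A_S&W^*\\W&A'\end{pmatrix}.$$
With probability at least $1-e^{-N/L^3}$,
$$\lambda_1(A')<x,\qquad\|A_S\|\le\varepsilon,\qquad\|W^*(x-A')^{-1}W-G(x)\|\le\varepsilon .$$

*Proof.* By Proposition 3, $\lambda_1(A)\to2$ in probability. Talagrand's inequality, (6) and interlacing show that, with probability $1-Ce^{-cN/L^2}$,
$$\lambda_1(A')\le(2+x)/2,\qquad|N^{-1}\operatorname{tr}(x-A')^{-1}-G(x)|\le\varepsilon/4.$$

Condition on such an $A'$, and fix a unit vector $v\in\mathbb C^S$. The function $|(x-A')^{-1/2}Wv|$ is convex and $O(1)$-Lipschitz in $W$. Its second moment is $N^{-1}\operatorname{tr}(x-A')^{-1}$. The function $\langle v,A_Sv\rangle$ is linear and centred.

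By Talagrand's inequality, both quadratic forms in the statement are at most $\varepsilon/2$ in modulus at $v$, with probability $1-Ce^{-cN/L^2}$. A union bound over a $1/4$-net of size $9^{2|S|}$ completes the proof. ∎

### Proof of Theorem 1

By passing to subsequences, we may assume that $x_N\to x_\infty\in[2,\infty]$.

**Case $2<x_\infty<\infty$.** Use (24) with $M=N^{\alpha/2}$, and apply Lemma 9 conditionally on $D$. For fixed $x>2$, the Schur complement of $x-A'$ in $x-A-F$ is
$$x-A_S-F_S-W^*(x-A')^{-1}W.$$
Since $x-G(x)=1/G(x)$, this matrix is within $3\varepsilon$ of $1/G(x)-D_S$. It is positive definite exactly when $\lambda_1(A+F)<x$. Thus, outside an event negligible at speed $N^{\alpha/2}$,
$$\lambda_1(D)<1/G(x)-3\varepsilon\ \Longrightarrow\ \lambda_1(H)<x+N^{-9},$$
$$\lambda_1(D)>1/G(x)+3\varepsilon\ \Longrightarrow\ \lambda_1(H)\ge x-N^{-9}.$$
Apply Lemma 8. Then let $\varepsilon\to0$, and let $x\to x_\infty$ from either side. We obtain
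$$-\log\mathbb P(\lambda_1(H)>x_N)\sim c_*N^{\alpha/2}G(x_\infty)^{-\alpha}.$$
This is the smaller term in the theorem.

**Case $x_\infty=\infty$.** Here $1/G(x_N)\sim x_N$ and $I(x_N)\sim x_N^2/4$, so the second term is again the smaller.

The matrix $H-D$ has independent entries bounded by $L/\sqrt N$. Its norm has bounded median, by (23), $\mathbb P(D=0)\to1$, and Proposition 3 applied to $\pm A$. Therefore
$$\mathbb P(\|H-D\|>\varepsilon x_N)\le4e^{-c\varepsilon^2Nx_N^2/L^2}.$$
This is negligible at speed $N^{\alpha/2}x_N^\alpha$. Weyl's inequality and Lemma 8 give the result.

**Case $x_\infty=2$.** Put $s=\sqrt{x_N-2}$ and $M=Ns^3$. We must show that
$$-\log\mathbb P(\lambda_1(H)>x_N)\sim\min\{\tfrac{2\beta}3M,\ c_*N^{\alpha/2}\}.$$
The first case, applied at a fixed $x$ decreasing to $2$, gives the lower bound $e^{-(c_*+o(1))N^{\alpha/2}}$ for the probability. Passing to a further subsequence, either $M=O(N^{\alpha/2})$ or $M\gg N^{\alpha/2}$.

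Suppose that $M=O(N^{\alpha/2})$. Proposition 3(iii) for $H$, with $y\downarrow1$, gives the other lower bound $e^{-(2\beta/3+o(1))M}$. The matching upper bound follows from (26) and Lemma 8, on letting $\kappa\uparrow1$.

Suppose instead that $M\gg N^{\alpha/2}$. Bound the probability by the one at the smaller level $x_N'$ defined by
$$\tfrac{2\beta}3N(x_N'-2)^{3/2}=2c_*N^{\alpha/2}.$$
By the previous paragraph, that probability is $e^{-(c_*+o(1))N^{\alpha/2}}$. This matches the lower bound. ∎
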